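\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\bigo}{{\mathrm{O}}}
\newcommand{\poly}{{\mathrm{poly}}}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\cS}{{\mathcal{S}}}
\newcommand{\cF}{{\mathcal{F}}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\begin{document}

\title{GEOMETRIC ROUNDING OF CURVED SHAPES IN ANY DIMENSION}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give polynomial-time algorithms that round and simplify arbitrary
semi-algebraic shapes in any fixed dimension.  The rounding algorithm takes
shapes defined by $N$ polynomials of degree at most $N$ and moves them onto a
valid B\'ezier mesh by an ambient isotopy that displaces every point by less
than $\delta$.  The mesh has $\poly(N,\log(1/\delta))$ simplices.  Its degree
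and the bit length of its control points are $\bigo(\log(N/\delta))$.  These
bounds are independent of the input coefficients and hold for singular input.
The simplification algorithm fits a mesh into a tolerance zone.  The size of
this mesh is polynomial in $\log(1/\delta)$ and in the complexity of the
simplest shape that fits with clearance $\delta$, however complicated the input
is.  We use it to control the cost of long sequences of shape operations.
\end{abstract}

\section{Introduction}

A solid modeler builds a shape in steps, such as set operations, Euclidean
transformations, offsets, sweeps, and Minkowski sums.  Semi-algebraic sets are
closed under these steps, and one step can be performed exactly in polynomial
time.  But its result has longer coefficients than its operands and often has
higher degree, and this growth compounds.  Numerical computing stops such growth
by rounding after every operation.  The {\em geometric rounding problem\/} is to
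do the same for shapes, moving them only slightly and without creating gaps or
crossings.

Milenkovic, Sacks, and Trac~\cite{mst} point to this problem as the obstacle to
exact computation in sequences of operations.  They observe that it has been
solved only for special classes of shapes, that implicit algebraic curves are
not among these, and that no general method is known.  They therefore work with
approximate primitives, for which they obtain consistent set operations and
transformations in the plane.  We give a general method.  It applies to every
bounded semi-algebraic set in every fixed dimension, and its cost is polynomial
in the number of bits of accuracy.

\subsection{Prior work}

Arrangements of line segments in the plane can be rounded to a grid so that
features may collapse but never cross~\cite{gy,hobby,gm}.  In three dimensions,
Fortune~\cite{fortune} rounds $n$ polygons with $\bigo(n^4)$ vertices on a grid
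that is refined by a factor of $\bigo(n)$.  Devillers, Lazard, and
Lenhart~\cite{dll} reach the integer grid with size $\bigo(n^{13})$.  Milenkovic
and Sacks~\cite{ms} give a practical method that preserves mesh topology.  These
algorithms require linear input.

Eigenwillig, Kettner, and Wolpert~\cite{ekw} snap round planar B\'ezier curves.
In computer-aided design, there are methods for closing the gaps along the
intersection curves of parametric surfaces~\cite{song,hass,sederberg}.  They do
not bound size and precision for arbitrary singular input.  Isotopic meshing
algorithms~\cite{pv,bks} handle implicit surfaces.  Their output is piecewise
linear, so its size is exponential in the number of bits of accuracy even for a
sphere.  Exact triangulations of semi-algebraic sets are computable in
polynomial time in fixed dimension~\cite{ss,bpr}, but their curved simplices
have higher degree and longer coefficients than the input.

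The closest mathematical work is the parametrization theory of Yomdin and
Gromov, whose use for piecewise polynomial approximation is surveyed by
Yomdin~\cite{ysurvey}.  He covers planar sets by analytic charts whose number is
logarithmic in the accuracy~\cite{yomdin}.  Binyamini and Novikov~\cite{bn}
obtain parametrizations in every dimension with bounds that are polynomial in
the degree, and Novikov and Zak~\cite{nz} arrange $C^r$ charts cylindrically.
These results parametrize the given set.  If each chart is replaced by a
polynomial, the patches need not meet where they should and can cross where they
should not.  We take two ideas from this theory: reducing the dimension one
variable at a time, and controlling an algebraic function on discs and annuli
that avoid its singularities~\cite{bn}.  Geometric grading of cuts is standard
in $hp$ finite elements~\cite{gb}.

Simplification within a tolerance has been studied for polyhedral
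surfaces~\cite{as}.  Korda et al.~\cite{korda} separate semi-algebraic sets by
polynomials, with degree bounds derived from Jackson's theorem.  We use Newman's
rational approximation of the sign function~\cite{newman} instead.  Combining
such approximations and clearing denominators is due to Beigel, Reingold, and
Spielman~\cite{brs}.  Klivans, O'Donnell, and Servedio~\cite{kos} find the
resulting polynomials by linear programming.

\subsection{Obstacles to Rounding}

Rounding the coefficients of the defining polynomials does not work.  An
arbitrarily small change can separate two tangent spheres, or erase the line
$x^2+y^2=0$ in space.  Fitting patches to the boundary one at a time does not
work either, because two sheets can be much closer together than the fitting
error.  Refining until the error is below the sheet separation makes the output
depend on the input precision, which is what rounding should remove.

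We triangulate the input exactly, but choose the triangulation so that its
parametrization is very close to a polynomial on every simplex.  The $j$th
coordinate of the parametrization depends only on the first $j$ parameters and
increases with the $j$th.  Any map of this form is injective, and the form can
be restored after rounding by adding a small linear term.  That term pushes
close sheets apart, while the complex keeps track of the incidences.

\subsection{Contribution and Organization}

Our main result is a \emph{rounding algorithm} that preserves the ambient
topology of all the input shapes simultaneously (Thm.~\ref{t-round}).  Its
output consists of polynomial patches with fixed-point control points.  We
define concepts in Sec.~\ref{s-concepts}, describe the algorithm in
Sec.~\ref{s-alg}, and analyze it in Secs.~\ref{s-correct}--\ref{s-error}.

Rounding controls degree and precision, but it can increase the number of
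patches.  Our second result is a \emph{simplification algorithm} whose output
size is within a polynomial of the best possible (Thm.~\ref{t-simplify} and
Sec.~\ref{s-simplify}).  With it, the cost of a sequence of operations is
governed by the shapes that arise and not by their algebraic history
(Sec.~\ref{s-seq}).  We show that the precision of the rounding algorithm is
optimal up to a constant factor and that its degree must grow with the accuracy
(Sec.~\ref{s-lower}).  Sec.~\ref{s-conclude} discusses limitations.

\section{Concepts}\label{s-concepts}

The dimension, $d$, is fixed, and the constants in $\bigo$ and $\poly$ depend on
it.  We use the maximum norm and its operator norm.  For a set, $X$, let
$X^\rho=X+[-\rho,\rho]^d$, and for a point let $x^\rho=\{x\}^\rho$.  Let
$U=[-2,2]$, and let $[x]$ be the result of clamping every coordinate of $x$ to
$U$.  The tolerance satisfies $0<\delta\leq1/2$.

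We measure a shape by the number and the degree of its polynomials, and ignore
their coefficients.

\begin{definition}[shape, complexity]
A {\em shape\/} is a subset of $\R^d$ that is defined by a Boolean combination
of polynomial inequalities with real coefficients.  A family has {\em
complexity\/} $N\geq2$ if it has at most $N$ members and they are defined using
at most $N$ polynomials of degree at most $N$.  The complexity of a function is
that of its graph.
\end{definition}

In statements about running time, the coefficients and $\delta$ are rational and
polynomials are written densely.  Polynomial time means polynomial in the bit
length of the input, including $\delta$.

We use the following facts about a family of complexity $N$ in a bounded number
of variables~\cite{collins,bpr}.  Its polynomials realize $\poly(N)$ sign
vectors.  A set that is defined from it by a first-order formula with a bounded
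number of variables has complexity $\poly(N)$.  There is a cylindrical algebraic
decomposition in which every member is a union of cells, and the cells form a
family of complexity $\poly(N)$.  For rational input, these objects are
computable in polynomial time.  So are an algebraic sample point of each cell
and polynomially many of its bits.

The output format is the curved simplicial mesh of high-order finite elements.
The {\em nodes\/} of degree $p$ in a simplex are the points whose barycentric
coordinates are multiples of $1/p$.  A polynomial of degree at most $p$ has one
Bernstein coefficient per node, and its values lie in the convex hull of these
coefficients.  Its restriction to a face is determined by its coefficients, and
also by its values, at the nodes of that face.

\begin{definition}[mesh]
A {\em mesh\/} of degree $p$ is a finite complex, $K$, of $d$-simplices and
their faces in $\R^d$, with a continuous map, $g:|K|\to\R^d$, that is a
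polynomial of degree at most $p$ on each simplex.  We require that $g$ be
injective and have positive Jacobian determinant on each closed $d$-simplex.
The {\em size\/} is the number of simplices.  The {\em precision\/} is $b$ if
the coordinates of the Bernstein coefficients (control points) are multiples of
$2^{-b}$ of magnitude at most $2^b$.  A {\em mesh shape\/} is the image under
$g$ of a union of relatively open simplices.
\end{definition}

A rounding is a small deformation of space that carries the input onto a mesh.
It preserves every incidence, and the topology of every Boolean combination of
the shapes.

\begin{definition}[$\delta$-rounding]
A {\em $\delta$-rounding\/} of shapes $S_1,\ldots,S_n$ is a mesh with mesh
shapes $S'_1,\ldots,S'_n$ for which there is an isotopy, $H_t$, of $\R^d$ such
that $H_0$ is the identity, $H_1(S_i)=S'_i$ for all $i$, and
$\|H_t(x)-x\|<\delta$ for all $x\in\R^d$ and $t\in[0,1]$.
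\end{definition}

\begin{theorem}\label{t-round}
Every family of shapes in $[-1,1]^d$ of complexity $N$ has a $\delta$-rounding
whose size is $\poly(N,\log(1/\delta))$ and whose degree and precision are
$\bigo(\log(N/\delta))$.  For rational input, it is computable in polynomial
time.
\end{theorem}

For simplification, the input is an inner shape that must be covered and an
outer shape that must not be left.

\begin{definition}[zone]
A {\em zone\/} is a pair of shapes, $A$ and $B$, with $A^{2\delta}\subset
B\subset[-1,1]^d$.  Its {\em intrinsic complexity\/} is the least complexity of
a shape, $T$, with $A^\delta\subset T$ and $T^\delta\subset B$.
\end{definition}

\begin{theorem}\label{t-simplify}
Given a zone with rational coefficients and unknown intrinsic complexity
$\kappa$, one can compute in polynomial time a mesh shape, $X$, with $A\subset
X\subset B$.  The mesh has size $\poly(\kappa,\log(1/\delta))$, and its degree
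and precision are $\bigo(\log(\kappa/\delta))$.
\end{theorem}

A mesh shape has complexity polynomial in the size and the degree of its mesh.
So Thm.~\ref{t-simplify} competes with the best mesh as well as with the best
implicit description.

Two more concepts are needed for the proofs.  The first guarantees injectivity.
The second says that a set is a union of open simplices and can be read off from
the vertices.

\begin{definition}[triangular]
A map, $\varphi$, from a subset of $\R^d$ to $\R^d$ is {\em triangular\/} if
each $\varphi_j(u)$ depends only on $u_1,\ldots,u_j$ and is strictly increasing
in $u_j$.
\end{definition}

\begin{definition}[adapted]
Let the vertices of a complex, $K$, be totally ordered.  A set, $X\subset|K|$,
is {\em adapted\/} to $K$ if the relative interior of each simplex is contained
in $X$ when its last vertex is in $X$, and is disjoint from $X$ otherwise.
\end{definition}

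\section{Rounding Algorithm}\label{s-alg}

The algorithm has an integer parameter, $q\geq1$, that will be set to
$\bigo(\log(N/\delta))$.  Steps~1--4 form a recursive procedure that
triangulates the input exactly.  Step~5 converts the triangulation to a mesh.

The procedure receives a family of shapes, $\cS$, a family, $\cF$, of continuous
semi-algebraic functions from $\R^d$ to $U$, and a positive integer constant,
$c$.  Let
\[
\eps=2^{-cq},\qquad \eps'=2^{-(c+4)q}.
\]
It returns complexes, $K_j$, in $\R^j$ with ordered vertices for $0\leq j\leq
d$, a homeomorphism, $\gamma:|K_d|\to U^d$, and a matrix, $L$, that is close to
the identity.  The aim is that $L\gamma$ pull back each shape to an adapted set,
and each function to one that is nearly polynomial on every simplex.  For $d=0$,
it returns a single vertex.  For $d>0$, we write $x=(y,z)$ with $y\in\R^{d-1}$.

\paragraph{Step 1}

The surface $y_1z=y_2$ contains a vertical line, so its height is not a
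continuous function of $y$.  The first step removes such lines with a slight
shear, as in the classical triangulation theorem~\cite{bpr}.

For $F\in\cF$, multiply the nonzero polynomials that define the graph $w=F(x)$,
take the squarefree part, and delete any factor $w\pm3$.  The result,
$P_F(x,w)$, vanishes on the graph because the graph has no interior and
$|F|\leq2$.  Hence it has positive degree in $w$, and
\[
Q_F(x)=\operatorname{Res}_w(P_F,\partial_wP_F)\,P_F(x,3)\,P_F(x,-3)
\]
is a nonzero polynomial.  At a complex $x$ with $Q_F(x)\neq0$, the polynomial
$P_F(x,\cdot)$ has full degree and simple roots, none of which is $\pm3$.

Let $Q$ be the product of $z^2-4$, the $Q_F$, and the nonzero polynomials that
define $\cS$.  Let $r$ be its degree.  Choose a rational vector, $\lambda$, with
$\|\lambda\|\leq\eps/2$ such that the degree-$r$ part of $Q$ is nonzero at
$(\lambda,1)$.  Any grid with $r+1$ values per coordinate contains such a
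vector.  Let $\Psi(y,z)=(y+z\lambda,z)$.  For the rest of the procedure, replace
each shape, $S$, by $\Psi^{-1}(S)$ and compose the functions and polynomials
with $\Psi$.  The coefficient of $z^r$ in $Q$ is now a nonzero constant.

\paragraph{Step 2}

The function $t^2/(z^2+t^2)$ has a bump of width $t$, which can be arbitrarily
small.  Its poles, $\pm it$, reveal where the bump is and how wide it is.  Cuts
in geometric progression near that scale resolve the bump, and the function is
almost constant beyond them.  The number of cuts does not depend on $t$.  The
second step cuts each vertical line in this way for every pair of roots of $Q$.

Let $D\geq1$ bound the degrees of the $P_F$.  Let the constant $\beta$ and the
integer $J=\bigo(Dq)$ be those that Lem.~\ref{l-line} below provides for the
error $\eps'$, and set
\begin{equation}\label{e-theta}
\Theta=\{0\}\cup\{\pm(1+\beta)^i : i=-J,\ldots,J\}.
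\end{equation}
Let $\zeta_1,\ldots,\zeta_r$ be the complex roots of $Q(y,\cdot)$, with
multiplicity.  Sort the numbers
\[
\big[\re\zeta_i+\theta\,|\zeta_i-\zeta_l|\big],\qquad 1\leq i,l\leq r,\quad
\theta\in\Theta,
\]
with repetition, to obtain the {\em sections\/} $a_0(y)\leq\cdots\leq a_M(y)$.
The multiset of roots is continuous in $y$, so the sections are continuous.  We
have $a_0=-2$ and $a_M=2$ because $\pm2$ are roots.  For $1\leq k\leq M$, {\em
band\/} $k$ is the region between $a_{k-1}$ and $a_k$.  We parametrize it by
\[
z_k(y,s)=(1-s)a_{k-1}(y)+s\,a_k(y),\qquad 0\leq s\leq1.
\]

\paragraph{Step 3}

A function that is nearly polynomial across a band is nearly determined by its
values on $q+1$ levels of the band.  The third step passes these values to the
next lower dimension.  The new functions are the $a_k$ and
\[
F_{k,\nu}(y)=F(y,z_k(y,\nu/q)),\qquad F\in\cF,\quad 0\leq\nu\leq q.
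\]
The new shapes are the following, for every $k$.
\begin{enumerate}
\item For each $S\in\cS$, the sets $\{y:(y,a_k(y))\in S\}$ and
$\{y:(y,z_k(y,1/2))\in S\}$.
\item The set, $Z_k$, where $a_{k-1}=a_k$.
\item The set, $W_k$, where $a_k-a_{k-1}\leq\eps/2$ and
$|F(y,z_k(y,s))-F_{k,0}(y)|\leq\eps/2$ for all $s\in[0,1]$ and $F\in\cF$.
\end{enumerate}
By continuity, $Z_k$ and $W_k$ are closed and $W_k$ contains a neighborhood of
$Z_k$.  Call the procedure on these shapes and functions with the constant
$c+4$.  It returns $K_0,\ldots,K_{d-1}$, $\gamma'$, and $L'$.  Let
$\Gamma=L'\gamma'$.

\paragraph{Step 4}

The fourth step builds a model of the bands over $K_{d-1}$.  A band has height
two in the model, except that it tapers to zero where it collapses.

Let $w_k$ be the function that is affine on each simplex of $K_{d-1}$, is $0$ at
the vertices in $\Gamma^{-1}(Z_k)$, and is $1$ at the other vertices.  Let
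\[
\alpha_0=0,\qquad \mu_k=\alpha_{k-1}+w_k,\qquad \alpha_k=\mu_k+w_k.
\]
For $k=1,\ldots,M$, deform the graph of $\alpha_{k-1}$ into the graph of
$\alpha_k$ as follows.  Raise the vertices with $w_k=1$ by one unit each, in
decreasing order, to reach $\mu_k$.  Then raise them again, in increasing order.
Raising a vertex sweeps out a $d$-simplex over each $(d-1)$-simplex that
contains it.  These simplices and their faces form $K_d$, so
$|K_d|=\{(u,t):u\in|K_{d-1}|,\ 0\leq t\leq\alpha_M(u)\}$.

Call a vertex, $(v,t)$, even or odd according to the integer $t$.  Order the
vertices by $v$, then even before odd, then by $t$.  For $0\leq s\leq1$, define
\begin{equation}\label{e-gamma}
\gamma\big(u,\ \alpha_{k-1}(u)+2s\,w_k(u)\big)=\big(\gamma'(u),\ z_k(\Gamma(u),s)\big).
\end{equation}
Finally, let $L(y,z)=\Psi(L'y,z)$.

\paragraph{Step 5}

Run the procedure on the input shapes with $\cF=\emptyset$ and
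$c=1+\lceil d\log_2(3d+3)\rceil$.  Let $p=dq$ and $\eta=2^{-q}$, so that
\begin{equation}\label{e-eta}
(3d+3)^p\,\eps\leq\eta.
\end{equation}
The coordinate $\gamma_j$ is a function on $|K_j|$.  Compute a replacement,
$g_j$, as follows, handling a node that is shared by several simplices only
once.
\begin{enumerate}
\item Approximate $\gamma_j$ within $\eps$ at the nodes of degree $p$ of $K_j$.
\item Interpolate these values with degree $p$ on each simplex.
\item Round each Bernstein coefficient to the nearest multiple of $\eta$.
\item Add the linear function $8p\eta\,u_j$.
\end{enumerate}
The output is $K_d$, the map $g=(g_1,\ldots,g_d)$, and the sets
$S'_i=g((L\gamma)^{-1}(S_i))$.

\section{Correctness}\label{s-correct}

We prove that the procedure triangulates its input (Lem.~\ref{l-top}) and that
it has polynomial cost (Lem.~\ref{l-cost}).  The inductions are on $d$.

\begin{lemma}\label{l-top}
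The following hold for $1\leq j\leq d$.
\begin{enumerate}
\item[(a)] $K_j$ is a simplicial complex with integer vertices.  Dropping the
last coordinate maps its simplices onto simplices of $K_{j-1}$, with intervals
as the fibers in $|K_j|$.  Each $j$-simplex has an edge of length one that is
parallel to the last axis.
\item[(b)] The map $\gamma$ is triangular, and $(\gamma_1,\ldots,\gamma_j)$ is a
homeomorphism from $|K_j|$ onto $U^j$.
\item[(c)] $\|L-I\|\leq\eps$, and $(L\gamma)^{-1}(S)$ is adapted to $K_d$ for
each shape, $S$, that is given to the procedure.
\end{enumerate}
\end{lemma}
\begin{proof}
The set $\Gamma^{-1}(Z_k)$ is closed and is adapted to $K_{d-1}$.  If it
contains a vertex, $v$, of a simplex, it contains the open face spanned by $v$
and the earlier vertices, hence the closed face.  Thus the vertices of a simplex
with $w_k=0$ precede those with $w_k=1$.  Moreover, a point, $u$, of an open
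simplex is in $\Gamma^{-1}(Z_k)$ iff all the vertices are.  Therefore
\begin{equation}\label{e-collapse}
w_k(u)=0\quad\mbox{iff}\quad a_{k-1}(\Gamma(u))=a_k(\Gamma(u)).
\end{equation}

(a) Raising a vertex attaches a cone over its star in the current graph.  The
cone meets the earlier simplices exactly in that star, so $K_d$ is a complex.  A
$d$-simplex of band $k$ over the simplex $v_0<\cdots<v_{d-1}$ has vertices
\begin{equation}\label{e-simplex}
(v_0,\alpha(v_0)),\ldots,(v_i,\alpha(v_i)),\
(v_i,\mu_k(v_i)),\ldots,(v_{d-1},\mu_k(v_{d-1})),
\end{equation}
where $\alpha$ is $\alpha_{k-1}$ or $\alpha_k$, and $w_k(v_i)=1$.  The two
vertices over $v_i$ span the unit edge.  The other claims are immediate.

(b) By Eq.~(\ref{e-collapse}), Eq.~(\ref{e-gamma}) is well defined and maps the
fiber over $u$ onto $\{\gamma'(u)\}\times U$ by a strictly increasing function.
Both sides of Eq.~(\ref{e-gamma}) are continuous in $(u,s)$, which ranges over a
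compact set, so $\gamma$ is continuous on each band.  Hence $\gamma$ is a
continuous bijection of compact sets.

(c) We have $\|L-I\|\leq\|L'-I\|+\|\lambda\|\leq\eps$.  In the sheared
coordinates, $L\gamma(u,t)=(\Gamma(u),\gamma_d(u,t))$.  Let $\tau$ be a face of
the simplex~(\ref{e-simplex}) and let $\sigma$ be its projection.  The relative
interior and the last vertex of $\tau$ project into those of $\sigma$.  In the
list~(\ref{e-simplex}), the vertices on $\alpha$ are even, the others are odd,
and they appear in increasing order.

If $\tau$ has no odd vertex, it lies on the graph of $\alpha$ and is mapped into
one section.  Membership in $S$ is then given by a shape of step~3, whose
pullback is adapted by induction.  If $\tau$ has an odd vertex, its last vertex
is odd.  That vertex and the relative interior of $\tau$ lie strictly between
$\alpha_{k-1}$ and $\alpha_k$, so they are mapped strictly between $a_{k-1}$ and
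$a_k$.  The nonzero polynomials of $S$ divide $Q$, so they have no zero there.
Membership in $S$ therefore agrees with that of the midpoint of the band, which
is again given by a shape of step~3.
\end{proof}

\begin{lemma}\label{l-cost}
If $\cS$ and $\cF$ have complexity $N$, then $K_d$ has $\poly(N,q)$ simplices
and its vertex coordinates are at most $\poly(N,q)$.  For rational input, the
complexes, $L$, the adapted sets, and a formula for $\gamma$ are computable in
time polynomial in $q$ and the input length.
\end{lemma}
\begin{proof}
The degree $r$ and the number of bands, $M=r^2|\Theta|-1$, are $\poly(N,q)$.  We
check that the sections have polynomial complexity.  For $\theta\in\Theta$ and
$m,m'\leq r$, consider the set of $(y,z,\zeta,\zeta')\in\R^d\times\C^2$ such
that $\zeta$ and $\zeta'$ are roots of $Q(y,\cdot)$ of multiplicities $m$ and
$m'$, and $z=[\re\zeta+\theta|\zeta-\zeta'|]$.  These sets have polynomial
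complexity in $d+4$ real variables and have finite fibers over $y$.  Take a
cylindrical decomposition for all of them, with the variables in the stated
order.  Over a cell of $\R^{d-1}$, each set is a union of graphs, and the
$z$-coordinates of all these graphs have a fixed order.  Counting the graphs in
that order with weights $mm'$ identifies $a_k$ on the cell.

The shapes and functions of step~3 are polynomially many.  Each is an
intersection of sets that are defined from the sections and the input by
formulas with a bounded number of variables.  So the recursive call has
complexity $\poly(N,q)$.  Step~4 multiplies the number of simplices by
$\bigo(M)$ and creates heights of at most $2M$.  Eq.~(\ref{e-gamma}) defines
$\gamma$ from $\gamma'$ on each simplex with a bounded number of variables.  The
elements of $\Theta$ have polynomial bit length, and the depth of the recursion
is $d$.  The facts of Sec.~\ref{s-concepts} give the time bound.
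\end{proof}

\section{Error Analysis}\label{s-error}

We bound the error of interpolation (Lem.~\ref{l-interp}) and prove that the
cuts of step~2 suffice on one vertical line (Lem.~\ref{l-line}).  We combine
these to show that $\gamma$ is nearly polynomial on each simplex
(Lem.~\ref{l-approx}).  Hence step~5 produces a mesh that is close to $\gamma$
(Lem.~\ref{l-mesh}), and Thm.~\ref{t-round} follows.

\begin{lemma}\label{l-interp}
If a polynomial of degree at most $p$ on a $j$-simplex is bounded by $1$ at the
nodes, its Bernstein coefficients and its values are bounded by $(3j+3)^p$.
\end{lemma}
\begin{proof}
Let $b_0,\ldots,b_j$ be the barycentric coordinates.  The Lagrange polynomial of
the node $(i_0,\ldots,i_j)/p$ is $\prod_v\prod_{0\leq l<i_v}(pb_v-l)/(l+1)$.  A
Bernstein coefficient of a product of $p$ affine functions is an average of
products of their values at vertices.  Here these are at most $p^p/\prod_vi_v!$
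in magnitude.  The sum of this bound over the nodes is
$p^p(j+1)^p/p!\leq(3j+3)^p$.
\end{proof}

We use Schottky's theorem~\cite[Ch.~XII]{conway} in the following form.  There
is an integer, $C_0\geq2$, such that a holomorphic function on an open disc that
omits the values $\pm3$ and has modulus at most $2$ at the center has modulus at
most $C_0$ on the closed concentric disc of half the radius.

\begin{lemma}\label{l-line}
For each constant $c$, there are a rational $\beta>0$ and a $J=\bigo(Dq)$ with
the following property.  Let $f:\R\to U$ be continuous and satisfy
$P(z,f(z))=0$, where $P$ is a polynomial of degree at most $D$ in its second
variable.  Let $\Sigma\subset\C$ be finite, nonempty, and closed under
conjugation.  Suppose that $P(z,\cdot)$ has full degree and simple roots, none
equal to $\pm3$, for all $z\notin\Sigma$.  Call $\re\zeta+\theta|\zeta-\zeta'|$
a cut, for $\zeta,\zeta'\in\Sigma$ and $\theta$ in the set~(\ref{e-theta}).  On
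every bounded interval with no cut in its interior, $f$ is within $2^{-cq}$ of a
polynomial of degree at most $q$.
\end{lemma}
\begin{proof}
Set $\beta=2^{-c}/(4C_0)$.  Let $E=(1+\beta)^J$ and $h=\ln(E/2)-2\pi D$.  Choose
$J=\bigo(Dq)$ so that $E\geq1/\beta$ and $4C_0e^{-h/D}\leq2^{-cq}$.

Let the interval have midpoint $z_0$ and half-length $l>0$.  Let $\zeta$ be a
nearest point of $\Sigma$ to $z_0$, at distance $\rho$.  Since $z_0$ is not a
cut, $\rho>0$.  The roots of $P$ form an unramified cover of
$\C\setminus\Sigma$, so $f$ continues analytically along every path there and
omits $\pm3$.

Suppose that $l\leq\beta\rho$.  By Schottky's theorem, $|f|\leq C_0$ within
$\rho/2$ of $z_0$.  By Cauchy's estimates, the Taylor polynomial of degree $q$
has error at most $2C_0(2\beta)^{q+1}\leq2^{-cq}$ on the interval.

Suppose that $l>\beta\rho$.  We show that $f$ is nearly constant.  The point
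$a=\re\zeta$ is a cut, so by symmetry we can take the interval to be
$[a+r_1,a+r_2]$ with $0\leq r_1<r_2$.  Since $r_1\leq\rho$ and
$r_2-r_1>2\beta\rho$, we have $r_2>(1+\beta)r_1$.  For $\zeta'\in\Sigma$, the
progression $(1+\beta)^i|\zeta-\zeta'|$ has no term in $(r_1,r_2)$, and its
ratio is too small for it to jump over this interval.  Hence
\[
|\zeta-\zeta'|\leq r_1/E\qquad\mbox{or}\qquad|\zeta-\zeta'|\geq Er_2.
\]
For $\zeta'=\bar\zeta$, we have $|\zeta-\zeta'|\leq2\rho<r_2/\beta\leq Er_2$, so
the first alternative holds and $|\zeta-a|\leq r_1/(2E)$.  Therefore $\Sigma$ is
disjoint from the annulus $2r_1/E<|z-a|<Er_2/2$.

The function $\varphi(s)=f(a+e^s)$ extends holomorphically to the vertical strip
that covers this annulus, which is a half-plane if $r_1=0$.  It omits $\pm3$, is
bounded by $2$ at the real points, and has period $2\pi im$ for some $1\leq
m\leq D$.  Fix a real $s_0$ with $r_1<e^{s_0}<r_2$.  For real $s$ with
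$|s-s_0|\leq h$, the disc of radius $2\pi D$ about $s$ lies in the strip.  The
disc of half that radius contains a full vertical period, so Schottky's theorem
gives $|\varphi|\leq C_0$ wherever $|\re s-s_0|\leq h$.  In the Laurent
expansion $\varphi(s)=\sum_nc_ne^{ns/m}$, we thus have
$|c_ne^{ns_0/m}|\leq C_0e^{-|n|h/D}$.  It follows that
$|\varphi(s_0)-\re c_0|\leq4C_0e^{-h/D}\leq2^{-cq}$, and $c_0$ does not depend
on $s_0$.
\end{proof}

\begin{lemma}\label{l-approx}
(a) For each function, $F$, that is given to the procedure, $F\circ L\gamma$ is
within $\eps$ of a polynomial of degree at most $dq$ on each simplex of $K_d$.
(b) On each $j$-simplex of $K_j$, $\gamma_j$ is within $\eps$ of a polynomial,
$P$, of degree at most $dq$ with $\partial P/\partial u_j\geq-\eps$.
\end{lemma}
\begin{proof}
Part~(b) holds for $j<d$ by induction.  Let $\tau$ be a $d$-simplex in band $k$
over the simplex $\sigma$.  By induction, $a_k\circ\Gamma$ and
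$F_{k,\nu}\circ\Gamma$ are within $\eps'$ on $\sigma$ of polynomials, $A_k$ and
$A_{k,\nu}$, of degree at most $(d-1)q$, and likewise for $a_{k-1}$.  We work in
the sheared coordinates.

Suppose that $w_k=1$ on $\sigma$.  The parameter $s=(t-\alpha_{k-1}(u))/2$ of
Eq.~(\ref{e-gamma}) is then an affine function on $\tau$.  For each $y$,
Lem.~\ref{l-line} applies to $F(y,\cdot)$ with $\Sigma$ the set of roots of
$Q(y,\cdot)$.  So $F(y,z_k(y,s))$ is within $\eps'$ of a polynomial in $s$ of
degree at most $q$.  Let $\ell_\nu$ be the Lagrange polynomials for the points
$\nu/q$.  By Lem.~\ref{l-interp}, $\sum_\nu|\ell_\nu|\leq6^q$ on $[0,1]$.  Hence
$F(y,z_k(y,s))$ is within $(1+6^q)\eps'$ of $\sum_\nu\ell_\nu(s)F_{k,\nu}(y)$,
and
\[
\Big|F(L\gamma(u,t))-\sum_\nu\ell_\nu(s)A_{k,\nu}(u)\Big|
\leq(1+2\cdot6^q)\,\eps'\leq\eps.
\]
For~(b), take $P=(1-s)A_{k-1}+sA_k$.  Its error is at most $\eps'$, and
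$\partial P/\partial t=(A_k-A_{k-1})/2\geq-\eps'$.

Otherwise, $\sigma$ has a vertex in $\Gamma^{-1}(Z_k)$.  The set
$\Gamma^{-1}(W_k)$ contains a neighborhood of this vertex, so it meets the
relative interior of $\sigma$.  It is adapted and closed, so it contains
$\sigma$.  By the definition of $W_k$, the polynomials $A_{k,0}$ and $A_{k-1}$
approximate $F\circ L\gamma$ and $\gamma_d$ on $\tau$ within
$\eps/2+\eps'\leq\eps$.  They do not depend on $t$.
\end{proof}

\begin{lemma}\label{l-mesh}
The pair $(K_d,g)$ of step~5 is a mesh of degree $p$ and precision $\bigo(q)$.
The map $g$ is triangular and $\|g-\gamma\|\leq2^{-q}\poly(N,q)$.
\end{lemma}
\begin{proof}
Each $g_j$ is continuous because adjacent simplices have the same Bernstein
coefficients on their common face.  Fix a $j$-simplex of $K_j$ and let $P$ be
the polynomial of Lem.~\ref{l-approx}(b).  The interpolant differs from $P$ by
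at most $2\eps$ at the nodes.  By Lem.~\ref{l-interp} and Eq.~(\ref{e-eta}),
their Bernstein coefficients differ by at most $2\eta$.  Let $G$ be the
interpolant after rounding, so the coefficients of $G-P$ are at most $3\eta$.
Thus $|G-\gamma_j|\leq4\eta$.  The added term is at most $\eta\,\poly(N,q)$ by
Lem.~\ref{l-cost}, which proves the error bound.

The simplex has a unit edge parallel to the $u_j$ axis.  The Bernstein
coefficients of the derivative along an edge are $p$ times differences of the
original coefficients.  Hence $|\partial(G-P)/\partial u_j|\leq6p\eta$ and
\[
\partial g_j/\partial u_j\geq-\eps-6p\eta+8p\eta\geq p\eta>0.
\]
Each fiber of $|K_j|$ is an interval that is covered by closed $j$-simplices, so
$g_j$ is strictly increasing in $u_j$.  Therefore $g$ is triangular, hence
injective, and its Jacobian matrix is triangular with positive diagonal.

The Bernstein coefficients of $pu_j$ are integers because the vertices are.  So
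those of $g_j$ are multiples of $\eta$, and they are at most $2^{\bigo(q)}$ in
magnitude by Lem.~\ref{l-interp}.  The projection from $K_d$ to $K_j$ is
simplicial, so the coefficients of $g_j$ on a simplex of $K_d$ are copies of its
coefficients on the projected simplex.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{t-round}]
Take $q=\lceil C\log(N/\delta)\rceil$.  By Lem.~\ref{l-mesh}, there is a
constant, $C$, for which $\|g-\gamma\|+2\eps<\delta$.  The bounds on size,
degree, and precision follow from Lems.~\ref{l-cost} and~\ref{l-mesh}.  Step~5
evaluates $\gamma$ to $\bigo(q)$ bits at polynomially many rational points, so
the time is polynomial.  The $S'_i$ are mesh shapes by Lem.~\ref{l-top}(c).

It remains to construct the isotopy.  The map $h=g\circ\gamma^{-1}$ on $U^d$ is
triangular because $g$ and $\gamma$ are.  For $x\in\R^d$ and $0\leq t\leq1$, let
\[
h_t(x)=x+t\big(h([x])-[x]\big),\qquad m_t(x)=x+t(L-I)[x].
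\]
The $j$th coordinate of $h_t$ is $(x_j-[x_j])+(1-t)[x_j]+t\,h_j([x])$, where
$h_j$ is the $j$th coordinate of $h$.  It depends only on $x_1,\ldots,x_j$ and
is strictly increasing in $x_j$.  A continuous triangular map of $\R^d$ with
bounded displacement is a proper bijection, so $h_t$ is a homeomorphism.  The
map $m_t$ is the identity plus a contraction, so it is a homeomorphism too.  Its
displacement is at most $2\eps$.

Let $H_t=h_t\circ m_t^{-1}$.  This is an isotopy that starts at the identity and
has displacement less than $\delta$.  For $x\in[-1,1]^d$, the point
$m_1^{-1}(x)$ is in $U^d$, so it equals $L^{-1}x$.  Hence
$H_1(x)=g((L\gamma)^{-1}(x))$ and $H_1(S_i)=S'_i$.
\end{proof}

\section{Simplification}\label{s-simplify}

The simplification algorithm has to compete with a shape that it does not know.
We show that every shape can be replaced, away from its boundary, by one
polynomial inequality of moderate degree (Lem.~\ref{l-one}).  Finding such an
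inequality is a convex problem.  We solve it and round the result.

\begin{lemma}\label{l-one}
Let $T$ have complexity $\kappa$ and let $0<\rho\leq1/2$.  There is a
polynomial, $R$, of degree at most $k$ with coefficients of magnitude at most
$2^k$, where $k=\poly(\kappa,\log(1/\rho))$, such that for all $x\in[-1,1]^d$,
\[
R(x)\geq2\ \mbox{ if }x^\rho\subset T,\qquad
R(x)\leq-2\ \mbox{ if }x^\rho\cap T=\emptyset.
\]
\end{lemma}
\begin{proof}
In this proof, $\poly$ means $\poly(\kappa,\log(1/\rho))$.  Let $f_1,\ldots,f_s$
be the nonzero polynomials that define $T$.  Scale each so that the magnitudes
of its coefficients sum to $2^{-\kappa}$.  Then $|f_i|\leq1$ on $U^d$.  Their
product, $f$, has degree at most $m=\kappa^2$.  By Gelfond's
inequality~\cite[Lem.~1.6.11]{bg}, the largest coefficient magnitude of $f$ is
at least $2^{-dm}$ times the product of those of the $f_i$, hence at least
$2^{-\poly}$.

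The $f_i$ can vanish deep inside $T$, so we sample them at several nearby
points.  Let $V=\{0,\rho/m,\ldots,\rho\}^d$.  For $x\in[-1,1]^d$, Lagrange
interpolation on the grid $x+V$ bounds every coefficient of $f$ by
$|V|(3m/\rho)^{dm}\max_{v\in V}|f(x+v)|$.  So there is an $\eta=2^{-J}$, with
$J=\poly$, such that each $x$ has a $v\in V$ with $|f(x+v)|\geq2\eta$.  Since no
factor exceeds one,
\begin{equation}\label{e-margin}
|f_i(x+v)|\geq2\eta\qquad\mbox{for all }i.
\end{equation}

Let $\Xi\subset\{-1,1\}^s$ be the set of sign vectors of the points of $T$ at
which $f\neq0$.  It has $\poly$ elements.  Let $n$ be the least positive integer
with $9^n\geq4(s+|V||\Xi|)$.  Following Newman~\cite{newman}, define
\[
\nu(y)=\prod_{i=-1}^{J}(2^{-i}+y)^n,\qquad
\chi(y)=\frac{\nu(y)^2}{\nu(y)^2+\nu(-y)^2}.
\]
For $y\in[\eta,2]$, every ratio $|2^{-i}-y|/(2^{-i}+y)$ is at most $1$, and one
with $y\leq2^{-i}\leq2y$ is at most $1/3$.  Hence $\chi\geq1-9^{-n}$ on
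$[\eta,2]$ and $\chi\leq9^{-n}$ on $[-2,-\eta]$.  Also, $0\leq\chi\leq1$
everywhere.  Set
\[
\Phi(x)=\sum_{v\in V}\ \sum_{\xi\in\Xi}\ \prod_{i=1}^s
\chi\big(\xi_if_i(x+v)-\eta\big).
\]
If $x^\rho\subset T$, take $v$ as in Eq.~(\ref{e-margin}) and let $\xi$ be the
sign vector of $x+v$.  This term is at least $1-s9^{-n}$, so $\Phi(x)\geq3/4$.
If $x^\rho\cap T=\emptyset$, no $x+v$ has its sign vector in $\Xi$.  Every term
then has a factor whose argument is at most $-\eta$, so $\Phi(x)\leq1/4$.

Let $\Delta(x)$ be the product of the $s|V||\Xi|$ denominators in $\Phi$.  Each
is at least $\nu(0)^2$, so $\Delta\geq\Delta_0$ for a constant
$\Delta_0\geq2^{-\poly}$.  The polynomial $R=8\Delta(\Phi-1/2)/\Delta_0$
satisfies the two inequalities and has degree $\poly$.  The sum of the
coefficient magnitudes is submultiplicative and is at most $1$ for $f_i(x+v)$.
So the coefficients of $R$ are at most $2^{\poly}$.
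\end{proof}

\begin{proof}[Proof of Thm.~\ref{t-simplify}]
Compute the shapes
\[
A'=A^{\delta/2},\qquad B'=\{x\in[-1,1]^d: x^{\delta/2}\not\subset B\}.
\]
Let $T$ attain the intrinsic complexity.  If $x\in A'$, then
$x^{\delta/2}\subset T$.  If $x\in B'$, then $x^{\delta/2}\cap T=\emptyset$,
since otherwise $x^{\delta/2}\subset T^\delta\subset B$.  Lem.~\ref{l-one} gives
a polynomial, $R^*$, with $R^*\geq2$ on $A'$ and $R^*\leq-2$ on $B'$.  Let
$k^*=\poly(\kappa,\log(1/\delta))$ be its parameter.  The shape $A^\delta$ is a
candidate for $T$, so $k^*$ is polynomial in the input length.

For $k=1,2,4,\ldots$, we search for a polynomial of degree at most $k$ that is
positive on $A'$ and negative on $B'$.  Let $n$ be the number of its
coefficients.  Run the central-cut ellipsoid method~\cite[Thm.~3.2.1]{gls} in
coefficient space, starting from the ball of radius $n2^{k+1}$, with volume
threshold $n^{-n}$.  The method queries $\poly(k)$ rational points of $\poly(k)$
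bits.  If every query is answered by a hyperplane that separates it from a
convex body in the ball, the method ends with an ellipsoid that contains the
body and has volume at most the threshold.

Answer a query, $R$, as follows.  Test its signs on $A'$ and $B'$ by cylindrical
decomposition, and accept it if they are correct.  Otherwise, we obtain an
algebraic point, say $x\in A'$ with $R(x)\leq0$; the case of $B'$ is symmetric.
Compute a rational $\tilde x\in[-1,1]^d$ so close to $x$ that $R$, and every
polynomial of degree at most $k$ with coefficients at most $2^{k+1}$, changes by
less than $1/2$.  This takes $\poly(k)$ bits.  Return the hyperplane of the
polynomials whose value at $\tilde x$ is $1/2$.

Suppose that $k\geq k^*$, and consider the cube of half-side $1/n$ about $R^*$.
It lies in the ball, and its members are at least $1$ on $A'$ and at most $-1$
on $B'$.  So each returned hyperplane separates the query from the cube.  The
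volume of the cube exceeds the threshold, so some query is accepted.  Thus the
search ends in polynomial time with $k\leq2k^*$.

Let $X_0=\{x\in[-1,1]^d:R(x)>0\}$ for the accepted $R$.  It has complexity
$\bigo(k)$, contains $A^{\delta/2}$, and satisfies $X_0^{\delta/2}\subset B$.
Let $X=H_1(X_0)$ be the $(\delta/2)$-rounding of Thm.~\ref{t-round}.  Both $H_1$
and its inverse move points by less than $\delta/2$, so $A\subset X\subset B$.
The bounds follow from Thm.~\ref{t-round} with $N=\bigo(k)$.
\end{proof}

\section{Sequences of Operations}\label{s-seq}

An {\em operation\/} maps at most two shapes to a shape.  It is given by a
first-order formula with rational coefficients and a bounded number of
variables.  Examples are set operations and their regularized versions,
Euclidean transformations, offsets, Minkowski sums, sweeps, projections, convex
hulls, and medial axes.  A mesh shape is defined by a formula with $d$
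quantified variables.  So any operation can be applied exactly to mesh shapes in
polynomial time, and a bounded result can then be rounded.  The rounded result
has the topology of the exact one, and its degree and precision are logarithmic
in the size of the current data and in $1/\delta$.

The size can still grow polynomially at each step.  We prevent this by
simplifying.  Call two shapes {\em within $\delta$\/} if $S\subset T^\delta$ and
$T\subset S^\delta$.  Let $\kappa_\delta(S)$ be the least complexity of a shape
within $\delta$ of $S$.

\begin{lemma}\label{l-haus}
Given $S$ with $S^{4\delta}\subset[-1,1]^d$, one can compute in polynomial time
a mesh shape, $X$, with $S\subset X\subset S^{4\delta}$.  Its size, degree, and
precision are $\poly(\kappa_\delta(S),\log(1/\delta))$.
\end{lemma}
\begin{proof}
Apply Thm.~\ref{t-simplify} with $A=S$ and $B=S^{4\delta}$.  If $T$ is within
$\delta$ of $S$, then $T^{2\delta}$ contains $A^\delta$ and
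$(T^{2\delta})^\delta\subset B$.  The complexity of $T^{2\delta}$ is polynomial
in that of $T$.
\end{proof}

This bounds the error and the size of one step, for any operation.  We obtain a
bound for a whole sequence when the operations are {\em monotone}, meaning that
enlarging the operands cannot shrink the result.

\begin{definition}[program]
A {\em program\/} is a sequence of shapes, $X_1,\ldots,X_m$, in $[-1/2,1/2]^d$.
Each $X_j$ is an input with rational coefficients or is $O_j(X_a,X_b)$ for a
monotone operation, $O_j$, and indices $a,b<j$.  The program has {\em
condition\/} $\Lambda\geq1$ if $O_j(X_a^\rho,X_b^\rho)\subset X_j^{\Lambda\rho}$
for all these steps and all $0<\rho\leq\delta$.
\end{definition}

Unions, Minkowski sums, outward offsets, Euclidean transformations, sweeps,
projections, and convex hulls have condition $\bigo(1)$.  For an intersection,
$\Lambda$ measures how transversally the operands meet.

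\begin{theorem}\label{t-seq}
Given a program, $\delta$, and an integer bound, $\Lambda$, on its condition,
let $\delta_0=\delta/(9\Lambda)^m$ and $\kappa=\max_j\kappa_{\delta_0}(X_j)$.
One can compute mesh shapes, $Y_j$, with $X_j\subset Y_j\subset X_j^\delta$ in
time polynomial in $\kappa$, $\log(\Lambda/\delta)$, and the bit length of the
input.
\end{theorem}
\begin{proof}
Let $\delta_j=(9\Lambda)^j\delta_0\leq\delta$.  We maintain $X_j\subset
Y_j\subset X_j^{\delta_j}$.  At step $j$, let $\rho=\Lambda\delta_{j-1}$, and
let $Z$ be the input shape or the exact value of $O_j(Y_a,Y_b)$.  By
monotonicity and the condition, $X_j\subset Z\subset X_j^\rho$.  A shape within
$\delta_0$ of $X_j$ is therefore within $2\rho$ of $Z$, so
$\kappa_{2\rho}(Z)\leq\kappa$.  Lem.~\ref{l-haus} with tolerance $2\rho$ yields
$Y_j$ with
\[
X_j\subset Z\subset Y_j\subset Z^{8\rho}\subset X_j^{9\rho}=X_j^{\delta_j}.
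\]
The bit length of $Y_j$ is $\poly(\kappa,\log(1/\delta_0))$, regardless of the
bit lengths of $Y_a$ and $Y_b$.  Each of the $m$ steps thus takes polynomial
time.
\end{proof}

The general bound for exact evaluation is doubly exponential in $m$, since each
step can raise the complexity to a constant power.  The quantity $\kappa$ can be
far smaller than the exact complexity.  For example, the support function of a
Minkowski sum of $m$ ellipsoids contains $m$ square roots, and eliminating them
gives equations of exponential degree.  Replacing each square root by Newman's
rational approximation shows that $\kappa_\delta=\poly(m,\log(1/\delta))$ for
this sum.

\section{Lower Bounds}\label{s-lower}

We prove that the precision in Thm.~\ref{t-round} is optimal up to a constant
factor.  We also prove that size polynomial in $\log(1/\delta)$ requires degree
$\Omega(\log(1/\delta)/\log\log(1/\delta))$, already for a circle.

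\begin{theorem}
(a) For $N\geq2^d$, there is a shape of complexity $N$ whose every
$\delta$-rounding has precision at least $\frac1d\log_2N+\log_2(1/\delta)-3$.
(b) Every $\delta$-rounding of the unit circle in the plane with degree $p$ has
size at least $(4\delta)^{-1/(2p)}/(6p)$.
\end{theorem}
\begin{proof}
(a) Take $N$ points on a segment of length $\delta$ along an axis.  Their images
are distinct images of vertices, hence are control points, and they lie in a
cube of side $3\delta$.  Precision $b$ requires $(3\delta2^b+1)^d\geq N$.

(b) Let $r=(4\delta)^{-1/(2p)}$.  The claim is trivial for $r<6$, so let
$r\geq6$.  The rounded circle is a cycle of edges that winds once around the
origin.  Write an edge as a complex polynomial, $z(t)$, on $[-1,1]$, and let
$\bar z$ have the conjugate coefficients.  The polynomial $z\bar z-1$ has degree
at most $2p$ and is bounded by $4\delta$ on $[-1,1]$.  By Bernstein's growth
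inequality, it is bounded by $4\delta(2|t|+1)^{2p}$ at every complex $t$.  It
equals $-1$ at a root of $z$, so every root has $|t|\geq(r-1)/2$ and is at least
$r/4$ from $[-1,1]$.  Hence $|z'/z|\leq4p/r$ there, and the edge turns about the
origin by at most $8p/r$.  The cycle needs at least $\pi r/(4p)$ edges.
\end{proof}

The guarantees of Thms.~\ref{t-round} and~\ref{t-simplify} cannot be achieved by
one algorithm.  A grid of points with spacing $\delta$ in a cube has
$\kappa_\delta=\bigo(1)$, yet every $\delta$-rounding of it has
$\Omega(\delta^{-d})$ vertices.  Simplification must be allowed to discard
topology below the tolerance.

\section{Conclusions}\label{s-conclude}

Geometric rounding is solvable in polynomial time for all semi-algebraic shapes
in fixed dimension, with exact topology and logarithmic precision.  If topology
below the tolerance can be discarded, the output size can be brought within a
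polynomial of the optimum.

These are complexity results, and we have not implemented the algorithms.  They
use exact algebraic computation internally, and the exponent of the size bound
grows doubly exponentially with $d$.  The meshes are continuous but not smooth
across faces.  Small exponents in three dimensions, and a version that needs
only approximate primitives, are the natural next steps toward practical use.

\end{document}
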